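\documentclass[11pt]{article}
\usepackage{a4wide, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Td}{Td}

\begin{document}

\title{The second Chern class on normal varieties\\ by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
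\maketitle

\begin{abstract}
We give a short proof of Langer's theorem on the second Chern class of reflexive sheaves on normal projective varieties in positive characteristic. The class is defined by a limit over Frobenius pullbacks. We show that on a surface, after a twist, this is the limit of a non-increasing sequence of non-negative numbers. Neither resolution of singularities nor local Chern classes are needed. Counting sections also gives the recent extension of the theorem to characteristic zero, its compatibility with finite morphisms, and Mumford's intersection numbers in higher dimensions.
\end{abstract}

\section*{Introduction}

Fix an algebraically closed field $k$ and a normal projective $k$-variety $X$ of dimension $n\ge 2$. The first Chern class of a reflexive sheaf $\cE$ on $X$ can be read off from the smooth locus. The second one has to take account of singularities in codimension $2$, where $\cE$ may have no finite locally free resolution. In positive characteristic A.~Langer defined it by means of the reflexive Frobenius pullbacks $F^{[m]}\cE$. The purpose of this paper is to give a short proof of his main theorem \cite[Theorem 0.4]{La1}. We include his construction of the class in the statement (see \cite[Proposition 5.1 and Theorem 5.2]{La1}).

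\begin{Theorem}\label{main}
Let $k$ have characteristic $p>0$ and let $\cE$ be a reflexive sheaf on $X$. For all line bundles $L_1,\dots,L_{n-2}$ the limit
$$\int_X\ch_2(\cE)L_1\dots L_{n-2}:=\lim_{m\to\infty}\frac{\chi(X,c_1(L_1)\dots c_1(L_{n-2})\cdot F^{[m]}\cE)}{p^{2m}}$$
exists in $\RR$. The formula
$$\int_Xc_2(\cE)L_1\dots L_{n-2}:=\int_X\ch_2(\det\cE)L_1\dots L_{n-2}-\int_X\ch_2(\cE)L_1\dots L_{n-2}$$
defines a symmetric $\ZZ$-multilinear form $(\Pic X)^{\times(n-2)}\to\RR$ with the following properties.
\begin{enumerate}
\item For locally free $\cE$ its value is the degree of $c_2(\cE)\cap c_1(L_1)\cap\dots\cap c_1(L_{n-2})\cap[X]$.
\item Its values are unchanged by base change to any algebraically closed field $K\supset k$.
\item Let $n>2$ and let $L_1$ be very ample. Then a very general $H\in|L_1|$ satisfies
$$\int_Xc_2(\cE)L_1\dots L_{n-2}=\int_Hc_2(\cE|_H)L_2|_H\dots L_{n-2}|_H.$$
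\end{enumerate}
\end{Theorem}

The difficulty lies in proving convergence on a normal surface $S$. In \cite[Sections 3 and 4]{La1} this is done by constructing the limit beforehand. Following Wahl \cite{Wa}, one resolves the singularities and defines local Chern classes as infima over filtrations on generically finite covers. One then shows that the local terms in the Riemann--Roch formula are independent of the choices made, and bounds them for all reflexive modules of a given rank. The sequel \cite{La2} builds on this theory and sharpens the bound.

We replace this local theory by two observations. First, after twisting $\cE$, Serre's vanishing theorem turns the Euler characteristic into the dimension of a space of sections. Second, there is a line bundle $A$ on $S$ admitting an injection $F_*A\hookrightarrow A^{\oplus p^2}$. By the projection formula
$$h^0(S,F^{[m+1]}\cE\otimes A)\le p^2\,h^0(S,F^{[m]}\cE\otimes A),$$
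so the sequence $h^0(S,F^{[m]}\cE\otimes A)/p^{2m}$ is non-increasing and therefore converges.

The idea of comparing a Frobenius pushforward with a free module of the same rank comes from Hilbert--Kunz theory. It goes back to Monsky \cite{Mo}; see also Polstra--Tucker \cite{PT}, Truong--Yen \cite[Proposition 2.2]{TY} and, on projective varieties, Trivedi \cite{Tr}. The closest result there is due to Dao and Smirnov \cite[Corollary 1.2]{DS}, who use local duality and a theorem of Seibert to obtain limits for the local cohomology of Frobenius pullbacks. We use none of these results, since our choice of $A$ leaves no error term in the comparison. The passage from surfaces to higher dimensions is Langer's, and we include a proof.

\medskip

The same method recovers two further results in arbitrary characteristic. The first is \cite[Theorem 0.2]{La2}. There it rests on a proof of Wahl's conjecture, whereas we need only the existence of the volume of a line bundle.

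\begin{Theorem}\label{any-char}
In every characteristic one can attach to each reflexive sheaf $\cE$ on each $X$ a symmetric $\ZZ$-multilinear real form $\int_Xc_2(\cE)$ satisfying (1)--(3) above, in such a way that
$$\int_Yc_2(\pi^{[*]}\cE)\pi^*L_1\dots\pi^*L_{n-2}=\deg\pi\cdot\int_Xc_2(\cE)L_1\dots L_{n-2}$$
for every finite surjective morphism $\pi:Y\to X$ of normal projective varieties. In positive characteristic one can take the form of Theorem \ref{main}.
\end{Theorem}

The second is due to Enokizono \cite[Appendix]{En} and Langer \cite[Theorem 0.1]{La1}.

\begin{Theorem}\label{Mumford}
Given Weil divisors $D_1,D_2$ on $X$, there is exactly one symmetric $\ZZ$-multilinear form $(L_1,\dots,L_{n-2})\mapsto D_1.D_2.L_1\dots L_{n-2}\in\QQ$ whose value on very ample $L_i$ is Mumford's intersection number $(D_1)_S.(D_2)_S$ on the surface $S$ cut out by general members of the $|L_i|$. For Cartier $D_2$ its value is the degree of $c_1(\cO_X(D_2))\cap c_1(L_1)\cap\dots\cap c_1(L_{n-2})\cap[D_1]$. In particular, for two Cartier divisors it is the usual intersection number.
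\end{Theorem}

The local theory of \cite{La1,La2} has other consequences, notably cycle-valued Chern classes on proper surfaces and the uniform Riemann--Roch estimate needed for boundedness theorems. These are neither used nor reproved here.

\medskip

Section 1 contains three standard lemmas. Section 2 proves convergence on surfaces and Section 3 completes the proof of Theorem \ref{main}. Theorems \ref{any-char} and \ref{Mumford} are proved in Section 4, on which the earlier sections do not depend.

\subsection*{Notation}

Varieties are integral and sheaves are coherent. An open subset is \emph{big} if its complement has codimension at least $2$. \emph{Very general} means outside a countable union of proper closed subsets. For a reflexive sheaf $\cE$ of rank $r$ we put $\det\cE=(\bigwedge^r\cE)^{**}$, $\Sym^{[m]}\cE=(\Sym^m\cE)^{**}$ and $\pi^{[*]}\cE=(\pi^*\cE)^{**}$, and $c_1(\cE)$ is the Weil divisor class of $\det\cE$. In characteristic $p$ the absolute Frobenius morphism is denoted by $F$, and $F^{[m]}\cE=(F^{m*}\cE)^{**}$. Thus $c_1(F^{[m]}\cE)=p^mc_1(\cE)$.

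A line bundle $L$ acts on the Grothendieck group of coherent sheaves by $c_1(L)\cdot\cG=\cG-L^{-1}\otimes\cG$. We abbreviate
$$\chi(\cG;L_1,\dots,L_j):=\chi(X,c_1(L_1)\dots c_1(L_j)\cdot\cG).$$
This number is symmetric in the $L_i$.

\section{Preliminaries}

\subsection{Reflexive sheaves}

We use the following facts about normal varieties (see \cite[Section 1]{Ha}). A torsion free sheaf is reflexive if and only if its local sections extend across closed subsets of codimension at least $2$. Hence a reflexive sheaf and its global sections are determined by the restriction to any big open subset. A reflexive sheaf is locally free on a big open subset, and on a smooth surface it is locally free everywhere. The kernel of a map of vector bundles is reflexive.

\begin{Lemma}\label{sandwich}
Let $\cG$ be a torsion free sheaf of rank $d$ on $X$ and let $\cO_X(1)$ be ample. For all large $c$ there are injections $\cO_X(-c)^{\oplus d}\hookrightarrow\cG\hookrightarrow\cO_X(c)^{\oplus d}$.
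\end{Lemma}

\begin{proof}
For large $c$ both $\cG(c)$ and $\cG^*(c)$ are globally generated. Choose $d$ sections of each that form a basis at the generic point. The resulting maps are generically bijective and their sources are torsion free.
\end{proof}

\subsection{Hyperplane sections}

\begin{Lemma}\label{Bertini}
Embed $X$ in a projective space. Let $\cG$ be a reflexive sheaf and $U\subset X$ a big open subset. Then a general hyperplane section $H$ is a normal variety, $U\cap H$ is big in $H$, and $\cG|_H$ is reflexive.
\end{Lemma}

\begin{proof}
The first assertion is the theorem of Bertini and Seidenberg \cite{Se}. The second holds if $H$ contains no component of $X\setminus U$. Dualizing a presentation of $\cG^*$ gives an exact sequence $0\to\cG\to\cV_0\to\cV_1$ with $\cV_i$ locally free. It remains exact on $H$ if $H$ contains no associated point of the cokernel of $\cV_0\to\cV_1$, and then $\cG|_H$ is reflexive.
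\end{proof}

Consequently, in characteristic $p$, for a reflexive sheaf $\cE$ and very general $H$ we have
\begin{equation}\label{restrict-F}
(\det\cE)|_H\simeq\det(\cE|_H)\quad\text{and}\quad(F^{[m]}\cE)|_H\simeq F^{[m]}(\cE|_H)\quad\text{for all }m.
\end{equation}
Indeed, all these sheaves are reflexive, and the isomorphisms hold where $\cE$ is locally free. The same argument applies, in any characteristic, to determinants and to reflexive hulls of symmetric powers and tensor products.

\subsection{Computations in the Grothendieck group}

If $\cG$ is torsion free and $H\in|L_1|$, the sequence $0\to L_1^{-1}\otimes\cG\to\cG\to\cG|_H\to0$ gives
\begin{equation}\label{restrict-chi}
\chi(\cG;L_1,\dots,L_j)=\chi(\cG|_H;L_2|_H,\dots,L_j|_H).
\end{equation}
For reflexive $\cG$ and very ample $A_1,\dots,A_{n-1}$ we can cut down in this way to a general smooth curve. The Riemann--Roch theorem on that curve reads
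\begin{equation}\label{curve}
\chi(\cG;A_1,\dots,A_{n-1})=c_1(\cG).A_1\dots A_{n-1}+\rk\cG\cdot\chi(\cO_X;A_1,\dots,A_{n-1}).
\end{equation}

\begin{Lemma}\label{linear}
Let $\cG_m$ be reflexive sheaves on $X$ and $w_m$ positive numbers such that $\rk\cG_m=o(w_m)$ and $c_1(\cG_m).A_1\dots A_{n-1}=o(w_m)$ for all very ample $A_i$. If
$$\varphi_m(L_1,\dots,L_{n-2}):=\chi(\cG_m;L_1,\dots,L_{n-2})/w_m$$
converges whenever all $L_i$ are very ample, then it converges for arbitrary $L_i$, and the limit is symmetric and $\ZZ$-multilinear.
\end{Lemma}

\begin{proof}
Any line bundle is of the form $A\otimes B^{-1}$ with $A,B$ very ample, and
$$c_1(A\otimes B^{-1})\cdot\cG=(c_1(A)-c_1(B))\cdot(B\otimes\cG).$$
So for arbitrary $M_1,\dots,M_{n-1}$ the number $\chi(\cG_m;M_1,\dots,M_{n-1})$ is a signed sum of $2^{n-1}$ terms $\chi(N\otimes\cG_m;A_1,\dots,A_{n-1})$, where the line bundle $N$ and the very ample $A_i$ do not depend on $m$. By \eqref{curve} it is $o(w_m)$. The identity $c_1(L\otimes L')=c_1(L)+c_1(L')-c_1(L)c_1(L')$ now shows that
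$$\varphi_m(L\otimes L',L_2,\dots)-\varphi_m(L,L_2,\dots)-\varphi_m(L',L_2,\dots)\longrightarrow0$$
for all line bundles. Taking $L=A\otimes B^{-1}$ and $L'=B$, in one variable after another, we get convergence in general. The same formula gives linearity of the limit, and symmetry is clear.
\end{proof}

\section{Frobenius pullbacks on normal surfaces}

Throughout this section $S$ is a normal projective surface and $\cO(1)=\cO_S(H)$ is very ample.

\subsection{Twisting and vanishing}

Let $\cG$ be reflexive. Summing \eqref{curve} over consecutive twists of $\cG$, we get for all $t\in\ZZ$
\begin{equation}\label{twist}
\chi(\cG(t))-\chi(\cG)=t\,c_1(\cG).H+\rk\cG\cdot\bigl(\chi(\cO(t))-\chi(\cO)\bigr).
\end{equation}
Call a sheaf $\cE$ \emph{positively presented} if there is an exact sequence
\begin{equation}\label{presentation}
\cO(b')^{\oplus N'}\longrightarrow\cO(b)^{\oplus N}\longrightarrow\cE\longrightarrow0\qquad\text{with }b,b'>0.
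\end{equation}
For any $\cE$ the sheaf $\cE(t)$ is positively presented when $t$ is large. We combine such presentations with a standard diagram chase (cf.\ \cite[Appendix B]{Laz}).

\begin{Lemma}\label{vanishing}
Let $\cP'\to\cP\to\cQ\to0$ be an exact sequence of sheaves on $S$ and let $\cQ\to\cG$ be an isomorphism outside a finite set. If $H^1(\cP)=H^2(\cP)=H^2(\cP')=0$, then $\chi(\cG)=h^0(\cG)$.
\end{Lemma}

\begin{proof}
Let $\cI$ be the image of $\cP'$ in $\cP$. As $H^2$ is right exact, $H^2(\cI)=H^2(\cQ)=0$. The exact sequence $H^1(\cP)\to H^1(\cQ)\to H^2(\cI)$ gives $H^1(\cQ)=0$. The kernel and cokernel of $\cQ\to\cG$ have finite support, so this map is surjective on $H^1$ and $H^2$.
\end{proof}

\subsection{Existence of the limit}

\begin{Proposition}\label{surface}
Let $k$ have characteristic $p>0$ and let $\cE$ be a reflexive sheaf on $S$. Then the sequence $\chi(F^{[m]}\cE)/p^{2m}$ converges.
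\end{Proposition}

\begin{proof}
Write $\cE_m=F^{[m]}\cE$ and $q=p^m$. We have $F^{[m]}(\cE(t))=\cE_m(qt)$, and by \eqref{twist} the difference $\chi(\cE_m(qt))-\chi(\cE_m)$ is a polynomial in $q$ of degree at most $2$. So we may twist $\cE$ and assume that it has a presentation \eqref{presentation}. For any fixed integer $a$, pulling back gives an exact sequence
$$\cO(qb'+a)^{\oplus N'}\longrightarrow\cO(qb+a)^{\oplus N}\longrightarrow(F^{m*}\cE)(a)\longrightarrow0.$$
The map $F^{m*}\cE\to\cE_m$ is an isomorphism on the big open subset $U$ where $\cE$ is locally free. Thus Serre's vanishing theorem, Lemma \ref{vanishing} and \eqref{twist} show that for large $m$
$$h^0(\cE_m(a))=\chi(\cE_m(a))=\chi(\cE_m)+O(q).$$
It therefore suffices to find one $a$ for which $h^0(\cE_m(a))/q^2$ converges.

The sheaf $F_*\cO_S$ is torsion free of rank $p^2$. By Lemma \ref{sandwich} it embeds into $\cO((p-1)c)^{\oplus p^2}$ for some $c$. Put $a=pc$. Tensoring with $\cO(c)$ gives an injection
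$$F_*(\cO(a))\hookrightarrow\cO(a)^{\oplus p^2}.$$
On $U$ it remains injective after tensoring with $\cE_m$. Since $\cE_{m+1}=F^*\cE_m$ on $U$, the projection formula turns it into
$$F_*(\cE_{m+1}(a))|_U\hookrightarrow\cE_m(a)^{\oplus p^2}|_U.$$
Take sections over $U$. They extend uniquely to $S$ by reflexivity, and $F_*$ does not change the dimension of the space of sections because $k$ is perfect. Hence
$$h^0(\cE_{m+1}(a))\le p^2\,h^0(\cE_m(a)).$$
So the sequence $h^0(\cE_m(a))/p^{2m}$ is non-negative and non-increasing, and it converges.
\end{proof}

\section{The second Chern class in higher dimensions}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the integers $u_m=\chi(F^{[m]}\cE;L_1,\dots,L_{n-2})$. They are unchanged by two operations.

\begin{enumerate}
\item[(a)] \emph{Base change to an algebraically closed field $K\supset k$.} Pullback along the flat morphism $X_K\to X$ commutes with $F^*$ and with duals, and it preserves Euler characteristics.
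\item[(b)] \emph{Passage to $(H,\cE|_H,L_2|_H,\dots,L_{n-2}|_H)$, where $n>2$, $L_1$ is very ample and $H\in|L_1|$ is very general.} This follows from \eqref{restrict-F} and \eqref{restrict-chi}.
\end{enumerate}

To prove that $u_m/p^{2m}$ converges we may assume by (a) that $k$ is uncountable, so that very general hypersurfaces exist. If all $L_i$ are very ample, we apply (b) $n-2$ times and conclude by Proposition \ref{surface}. Lemma \ref{linear}, with $\cG_m=F^{[m]}\cE$ and $w_m=p^{2m}$, then gives convergence for all $L_i$, as well as symmetry and multilinearity. Properties (2) and (3) follow from (a) and (b) applied to $\cE$ and $\det\cE$.

For (1) we use the Riemann--Roch theorem for vector bundles \cite[Theorem 18.3 and Corollary 18.3.1]{Fu}. It provides a class $\Td(X)\in A_*(X)_\QQ$, with $n$-dimensional component $[X]$, such that $\chi(X,\cV)=\int_X\ch(\cV)\cap\Td(X)$ for every vector bundle $\cV$. Let $\cE$ be locally free. Since $F^*$ raises line bundles to the $p$-th power, the splitting principle gives $\ch_i(F^{m*}\cE)=p^{mi}\ch_i(\cE)$. Therefore
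\begin{align*}
u_m&=\int_X\Bigl(\sum_ip^{mi}\ch_i(\cE)\Bigr)\prod_{j=1}^{n-2}\bigl(1-e^{-c_1(L_j)}\bigr)\cap\Td(X)\\
&=p^{2m}\int_X\ch_2(\cE)\cap c_1(L_1)\cap\dots\cap c_1(L_{n-2})\cap[X]+O(p^m).
\end{align*}
The same holds for $\det\cE$, and the usual Chern classes satisfy $\ch_2(\det\cE)-\ch_2(\cE)=c_2(\cE)$.
\end{proof}

\begin{Remark}
It is immediate from the definition that $\int_Xc_2(\cE)$ vanishes in rank $1$ and is multiplied by $p^2$ under $F^{[1]}$. The forms $\int_X\ch_2(\cE)$ and $\int_Xc_2(\cE)$ depend only on the numerical classes of the $L_i$. Indeed, by \cite[Theorem 18.3]{Fu}, for any sheaf $\cG$ the number $\chi(L\otimes\cG)$ depends only on the numerical class of $L$.
\end{Remark}

\section{Applications of the method}

From now on the characteristic of $k$ is arbitrary, and $\cE$ is a reflexive sheaf of rank $r\ge1$.

\subsection{Symmetric powers}

The use of symmetric powers in place of Frobenius pullbacks is taken from \cite{Wa} and \cite[Section 5.3]{La1}. For the related subject of local volumes see Fulger \cite{Ful}. We need the fact that for a line bundle $M$ on a projective variety $W$ the sequence $h^0(W,M^{\otimes m})/m^{\dim W}$ converges. For big $M$ see \cite[Theorem A and Section 2.1]{LM}; otherwise the limit is $0$.

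\begin{Proposition}\label{Segre}
For all line bundles $L_1,\dots,L_{n-2}$ on $X$ the limit
$$\int_Xs_2(\cE)L_1\dots L_{n-2}:=(r+1)!\lim_{m\to\infty}\frac{\chi(\Sym^{[m]}\cE;L_1,\dots,L_{n-2})}{m^{r+1}}$$
exists, and it is symmetric and $\ZZ$-multilinear in the $L_i$. It is unchanged by algebraically closed field extensions and, for $n>2$, by passage to a very general hyperplane section in any embedding with $\cO_X(1)=L_1$. For locally free $\cE$ it is the usual intersection number of $c_1(\cE)^2-c_2(\cE)$ with $L_1,\dots,L_{n-2}$.
\end{Proposition}

\begin{proof}
The sheaf $\cE_m=\Sym^{[m]}\cE$ has rank $\binom{m+r-1}{r-1}$ and first Chern class $\binom{m+r-1}{r}c_1(\cE)$.

First let $X=S$ be a surface. By \eqref{twist}, twisting $\cE$ changes $\chi(\cE_m)$ by a polynomial in $m$ of degree at most $r+1$. So we may assume that $\cE$ has a presentation $\cP'\to\cP\to\cE\to0$ as in \eqref{presentation}. Applying Serre's vanishing theorem and Lemma \ref{vanishing} to
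$$\cP'\otimes\Sym^{m-1}\cP\longrightarrow\Sym^m\cP\longrightarrow\Sym^m\cE\longrightarrow0,$$
we get $\chi(\cE_m)=h^0(\cE_m)$ for large $m$.

Let $f:\tilde S\to S$ be a projective resolution which is an isomorphism over the smooth locus $U$. By Lemma \ref{sandwich} we can embed $\cE$ into a vector bundle $\cV_0$ of rank $r$. Let $Z\subset\tilde S$ be the closure of the support of $(\cV_0/\cE)|_U$. The bundles $\cE|_U$ and $f^*\cV_0|_{\tilde S\setminus Z}$ glue to a vector bundle on the big open subset $U\cup(\tilde S\setminus Z)$ of $\tilde S$, and this extends to a vector bundle $\cV$ on $\tilde S$. A section of $\Sym^m\cE$ over $U$ extends to $S$ as a section of $\Sym^m\cV_0$. Hence it defines a section of $\Sym^m\cV$ over $U\cup(\tilde S\setminus Z)$, and so over $\tilde S$. It follows that
$$H^0(S,\cE_m)=H^0(U,\Sym^m\cE)=H^0(\tilde S,\Sym^m\cV)=H^0(\PP(\cV),\cO_{\PP(\cV)}(m)).$$
Since $\dim\PP(\cV)=r+1$, the limit exists on $S$.

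In any dimension, the numbers $\chi(\cE_m;L_1,\dots,L_{n-2})$ are unchanged by field extensions and, by Lemma \ref{Bertini} and \eqref{restrict-chi}, by passage to a very general hyperplane section. As in Section 3, this gives convergence for very ample $L_i$, and then Lemma \ref{linear} applies with $w_m=m^{r+1}$. Finally, if $\cE$ is locally free with Chern roots $x_1,\dots,x_r$, then
$$\ch_2(\Sym^m\cE)=\frac12\sum_{|\alpha|=m}\Bigl(\sum_i\alpha_ix_i\Bigr)^2=\frac{m^{r+1}}{(r+1)!}\sum_{i\le j}x_ix_j+O(m^r).$$
As $\sum_{i\le j}x_ix_j=c_1(\cE)^2-c_2(\cE)$, the last assertion follows from the Riemann--Roch theorem quoted in Section 3.
\end{proof}

\subsection{Finite morphisms}

\begin{proof}[Proof of Theorem \ref{any-char}]
In characteristic zero set $\int_Xc_2(\cE):=\int_Xs_2(\det\cE)-\int_Xs_2(\cE)$, and give the zero sheaf the zero form. Properties (1)--(3) hold by Proposition \ref{Segre}. It remains to treat finite morphisms. Put
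$$(\cE_m,e_m,w_m)=\begin{cases}(F^{[m]}\cE,\ p^m,\ p^{2m})&\text{in characteristic }p,\\ (\Sym^{[m]}\cE,\ m,\ m^{r+1})&\text{in characteristic }0.\end{cases}$$
In both cases $e_m\rk\cE_m=o(w_m)$ and $c_1(\cE_m)=\frac1r e_m\rk\cE_m\cdot c_1(\cE)$. Let $\cG$ be a reflexive sheaf of rank $d$ and let $\cG_m=(\cE_m\otimes\cG)^{**}$. We claim that
\begin{equation}\label{tensor}
\chi(\cG_m;L_1,\dots,L_{n-2})=d\,\chi(\cE_m;L_1,\dots,L_{n-2})+o(w_m).
\end{equation}
By Lemma \ref{linear} it suffices to consider very ample $L_i$. Extending the base field and taking very general hyperplane sections, we may assume that $X$ is a surface. By \eqref{twist}, replacing $\cE$ by $\cE(t)$ changes $\chi(\cG_m)-d\chi(\cE_m)$ by $te_m\rk\cE_m\cdot c_1(\cG).H=o(w_m)$. So we may assume that $\cE$ is positively presented. Tensoring the injections of Lemma \ref{sandwich} with $\cE_m$ on the locally free locus of $\cE$ gives
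$$d\,h^0(\cE_m(-c))\le h^0(\cG_m)\le d\,h^0(\cE_m(c)).$$
Tensor the presentation of $F^{m*}\cE$ or $\Sym^m\cE$ used above with $\cG$ and with $\cO(\pm c)$. Serre's vanishing theorem and Lemma \ref{vanishing} show that for large $m$ each $h^0$ in these inequalities equals $\chi$. Since $\chi(\cE_m(\pm c))=\chi(\cE_m)+o(w_m)$ by \eqref{twist}, this proves \eqref{tensor}.

Now take $\cG=\pi_*\cO_Y$, so that $d=\deg\pi$, and let $\cE'_m$ be the sequence on $Y$ attached to $\pi^{[*]}\cE$. Preimages of big open subsets under $\pi$ are big, so $\pi_*$ preserves reflexivity. Hence $\pi_*\cE'_m\simeq\cG_m$, as this holds where $\cE$ is locally free. By the projection formula
$$\chi(\cE'_m;\pi^*L_1,\dots,\pi^*L_{n-2})=\chi(\cG_m;L_1,\dots,L_{n-2}).$$
The theorem follows from \eqref{tensor} applied to $\cE$ and to $\det\cE$.
\end{proof}

By \cite[Theorem 0.3]{La2}, the form just defined in characteristic zero is the one constructed in that paper.

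\subsection{Intersection numbers of Weil divisors}

Let $f:\tilde S\to S$ be a resolution of a normal projective surface. Mumford's pullback $f^*D$ of a Weil divisor $D$ is the $\QQ$-divisor that pushes forward to $D$ and has degree $0$ on all exceptional curves. It is linear in $D$, extends the pullback of Cartier divisors and preserves effectivity. By definition $D_1.D_2=f^*D_1.f^*D_2$ (see \cite{Mu} and \cite[Examples 7.1.16 and 8.3.11]{Fu}).

\begin{proof}[Proof of Theorem \ref{Mumford}]
We first check the classical formula $\int_Ss_2(\cO_S(D))=D^2$ (cf.\ Sakai \cite{Sa}). By \eqref{twist}, replacing $D$ by $D+tH$ adds $2tD.H+t^2H^2$ to both sides. So we may assume that $\cO_S(D)$ is positively presented, and in particular globally generated. For every irreducible curve on $S$ there is then an effective $D'\sim D$ not containing it. As $f^*D'$ is effective, $f^*D$ is nef. For large and divisible $m$ we get
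$$\chi(S,\cO_S(mD))=h^0(S,\cO_S(mD))=h^0(\tilde S,\cO_{\tilde S}(mf^*D))=\tfrac12m^2D^2+O(m).$$
The first equality was shown in the proof of Proposition \ref{Segre}, the second holds because $f^*$ and $f_*$ preserve effectivity, and the third is the asymptotic Riemann--Roch formula for nef divisors \cite[Theorem VI.2.15]{Ko}. This proves the formula.

On $X$ we now define the required form as
$$\frac12\left(\int_Xs_2(\cO_X(D_1+D_2))-\int_Xs_2(\cO_X(D_1))-\int_Xs_2(\cO_X(D_2))\right).$$
It is symmetric and multilinear by Proposition \ref{Segre}.

Let the $L_i$ be very ample. For $t\in T=\prod_i|L_i|$ let $S_t$ be the corresponding complete intersection. Choose a resolution $f$ of the geometric generic $S_t$, with exceptional curves $C_j$, and put $M_i=f^*(D_i)_{S_t}$. These data spread out over a variety $T'$ that is generically finite and dominant over $T$. After shrinking $T'$ we have a smooth projective family in which every geometric fibre is a resolution of the normal surface $S_t$, the exceptional curves are the $C_{j,t}$, and $M_{i,t}$ pushes forward to $(D_i)_{S_t}$. Intersection numbers are constant in this family. Thus $M_{i,t}.C_{j,t}=0$, so $M_{i,t}$ is Mumford's pullback. Consequently $(D_1)_{S_t}.(D_2)_{S_t}$ has the same value $\lambda\in\QQ$ at all geometric points of a dense open subset $T_0\subset T$.

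Over an uncountable algebraically closed extension of $k$ we can choose the hypersurfaces one after another, each very general, so that the resulting point $t$ lies in $T_0$. Proposition \ref{Segre} and the surface case then give $D_1.D_2.L_1\dots L_{n-2}=\lambda$, as required.

Very ample line bundles generate $\Pic X$, so the form is unique and has rational values. For the same reason the formula for Cartier $D_2$ need only be checked for very ample $L_i$. In that case both sides are the degree of $\cO_X(D_2)$ on the $1$-cycle $(D_1)_S$ for general $S$.
\end{proof}

\begin{Remark}
In characteristic $p$ we have $F^{[m]}\cO_X(D)=\Sym^{[p^m]}\cO_X(D)$. Hence the term $\int_X\ch_2(\det\cE)L_1\dots L_{n-2}$ in Theorem \ref{main} equals $\frac12c_1(\cE)^2.L_1\dots L_{n-2}$, which is how it is written in \cite[Section 5.1]{La1}.
\end{Remark}

\end{document}
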